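\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{LEM}{Lemma}
\renewcommand{\theLEM}{\Alph{LEM}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\numberwithin{equation}{section}

\begin{document}

\title[Flat foldings aligning a polyhedral complex]{On existence of flat foldings aligning a polyhedral complex in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the higher-dimensional version of the classical problem of folding a sheet of paper so that a given drawing lies on one line. We prove that, for every finite polyhedral complex in $\bR^d$, the space can be folded flat, with finitely many creases and without self-crossing, so that for each $k$ all $k$-dimensional faces land in a single $k$-dimensional subspace. This answers a question of Demaine and O'Rourke. The main tool is a non-crossing folding attached to an arbitrary Voronoi diagram. Finally, we show that if the layers may pass through one another, then any complex of positive codimension can be sent to a hyperplane with nothing else landing there.
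\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:fold}
A \emph{piecewise isometry} of $\bR^d$ is a continuous map $F:\bR^d\to\bR^d$ for which $\bR^d$ is covered by finitely many $d$-dimensional convex polyhedra, called \emph{pieces}, on each of which $F$ coincides with an isometry. We call $F$ a \emph{flat folding} if, for every compact $C\subset\bR^d$ and every $\eps>0$, there is a homeomorphism $h$ of $\bR^d\times\bR$ such that
\[
|h(x,0)-(F(x),0)|<\eps\qquad\text{for all }x\in C .
\]
\end{definition}

Throughout, $\bR^k\subseteq\bR^d$ denotes the span of the coordinate vectors $e_1,\dots,e_k$, and $\bR^0=\{0\}$. Convex polyhedra are closed and may be unbounded, while polytopes and faces of complexes are bounded. Piecewise isometries of a convex polytope are defined as above. In both cases they do not increase distances.

One should think of $\bR^d$, or of a large polytope in it, as a sheet of paper lying in $\bR^{d+1}$. The condition on $h$ says that an arbitrarily small displacement separates the layers, so that the paper does not pass through itself. For $d=2$ this way of excluding self-crossing is used in \cite{Ep}, where only an embedding of the sheet is required. All homeomorphisms constructed below are piecewise linear.

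\smallskip
Piecewise isometries are plentiful. By a theorem of Zalgaller \cite{Za}, extended to all dimensions by Krat \cite{Kr}, every $d$-dimensional polyhedral space can be mapped to $\bR^d$ piecewise isometrically. By a theorem of Brehm \cite{Br}, every non-expanding map from a finite subset of a convex polytope to $\bR^d$ extends to a piecewise isometry. An exposition can be found in \cite{PY}. These results say nothing about self-crossing, which is a serious constraint. Already in the plane it is NP-hard to decide whether a crease pattern folds flat \cite{BH1}. A non-crossing version of Zalgaller's theorem for orientable surfaces is given in \cite{BH2}.

\medskip
Our problem comes from the fold-and-cut theorem \cite{DDL, BDEH, BH2}. It states that a sheet carrying a straight-line drawing can be folded flat so that the drawing, and nothing else, lies on one line. At the end of their survey \cite[\S 5]{DO1}, Demaine and O'Rourke raised the following questions, see also \cite[Ch.~26]{DO2}. Given a polyhedral complex drawn on a $d$-dimensional sheet, can one fold the sheet flat so that all $(d-1)$-dimensional faces lie in a common hyperplane? More generally, can one bring the $k$-dimensional faces into a common $k$-dimensional flat for all $k$ simultaneously?

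For $d\ge3$, the best result known to us is due to Abel, Demaine, Demaine, Itoh, Lubiw, Nara and O'Rourke \cite{AD1}. They solved the fold-and-cut problem for the boundary of a single convex polyhedron in any dimension. Their method relies on convexity, comp. the discussion in \cite[\S 1]{AD2}.

\medskip
Our main result (Theorem~\ref{th:main}) answers both questions affirmatively for every $d$ and every finite complex. The complex need not be convex, connected, or a manifold. The folding is a composition of at most $d$ foldings attached to Voronoi diagrams. The first makes the affine hulls of all the folded faces pass through one point, the second makes them share a line, and so on.

In contrast to the planar theorem and to \cite{AD1}, our folding also brings other parts of the paper onto the hyperplane. Theorem~\ref{th:cut} removes these extra parts, but it produces only a piecewise isometry. We do not know whether both properties can be achieved at once for $d\ge3$.

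\smallskip
The plan is as follows. In \S\,\ref{sec:basic} we construct Voronoi foldings and prove Theorem~\ref{th:main}. In \S\,\ref{sec:cut} we deduce Theorem~\ref{th:cut}, and \S\,\ref{sec:final} lists some open problems. The one statement labeled by a letter is a known result.

\section{Basic notions and the main theorem}\label{sec:basic}

\subsection{Generalities on flat foldings}
Every isometry is a flat folding. The next lemma lets us build flat foldings in stages without keeping track of the layers.

\begin{lemma}\label{lm:basic}
{\rm (i)} A composition of flat foldings is a flat folding.

\noindent
{\rm (ii)} If $F$ is a flat folding of $\bR^{d-1}$, then $\mathrm{id}\times F$ is a flat folding of $\bR\times\bR^{d-1}$.

\noindent
{\rm (iii)} If $s$ is a piecewise isometry of $\bR$, then the map of $\bR^d$ which replaces one coordinate $x_i$ by $s(x_i)$ is a flat folding.
\end{lemma}

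\begin{proof}
All these maps are clearly piecewise isometries.

(i) Let $F,G$ be flat foldings and fix $C$ and $\eps$. Take a homeomorphism $h$ as in Definition~\ref{def:fold} for $G$, $F(C)$ and $\eps/2$. There is $\eta>0$ such that $|h(p)-h(q)|<\eps/2$ whenever $q\in F(C)\times\{0\}$ and $|p-q|<\eta$. Take $h'$ for $F$, $C$ and $\eta$. Then $h\circ h'$ serves for $G\circ F$, $C$ and $\eps$.

(ii) Use the homeomorphisms $\mathrm{id}\times h$.

(iii) For small $\delta>0$, use the homeomorphism
\[
(x,t)\mapsto(x_1,\dots,x_{i-1},\,s(x_i)+t,\,x_{i+1},\dots,x_d,\ \delta x_i).\qedhere
\]
\end{proof}

\subsection{Introducing Voronoi foldings}
We begin with a statement from linear algebra. It presses a vector space onto a hyperplane while preserving a piecewise quadratic function. Here a map is called \emph{piecewise linear} if it is continuous and is linear on each of finitely many polyhedral cones covering the space.

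\begin{lemma}\label{lm:press}
Let $W$ be a finite-dimensional real vector space and $N\ge2$. For $1\le i\le N$, let $v_i$ be a vector, $\ell_i$ a linear form, and $q_i$ a quadratic form on $W$. Assume that

\smallskip
\noindent
{\rm (a)} $\ell_i(v_i)>\ell_j(v_i)$ for $j\ne i$;

\noindent
{\rm (b)} $q_i(w+tv_i)=q_i(w)$ for all $w\in W$ and $t\in\bR$;

\noindent
{\rm (c)} $q_i(w)=q_j(w)$ whenever $\ell_i(w)=\ell_j(w)$.

\smallskip
\noindent
Then there are piecewise linear maps $Q^\delta:W\to W$, $0\le\delta\le1$, with the following properties. The point $Q^\delta(w)$ depends continuously on $(\delta,w)$, the map $Q^\delta$ is a homeomorphism for $\delta>0$, the image of $Q^0$ lies in the hyperplane $\{\ell_1=\ell_2\}$, and
\begin{equation}\label{eq:press}
q_1(Q^0(w))=q_i(w)\qquad\text{whenever}\quad \ell_i(w)=\max_j\ell_j(w).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le k\le N$, put
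\[
C^k_i=\{w\in W:\ \ell_i(w)\ge\ell_j(w)\text{ for all }j\le k\}.
\]
For fixed $k$ these cones cover $W$. By (c), there is a well-defined function $q^k$ on $W$ which equals $q_i$ on $C_i^k$. In particular, $q^1=q_1$.

Fix $k\ge2$. Using (a), define for $i\le k$
\[
t_i(w)=\min_{j\le k,\ j\ne i}\ \frac{\ell_i(w)-\ell_j(w)}{\ell_i(v_i)-\ell_j(v_i)} .
\]
Then $t_i(w+sv_i)=t_i(w)+s$ and $C_i^k=\{t_i\ge0\}$. A point $w\in C_i^k$ lies in a second cone $C_j^k$ exactly when $t_i(w)=0$. Hence the formula
\[
P_k^\delta(w)=w-(1-\delta)\,t_i(w)\,v_i,\qquad w\in C_i^k,
\]
defines a piecewise linear map of $W$ for each $\delta\ge0$, and this map is jointly continuous in $(\delta,w)$. It sends $C_i^k$ into itself and multiplies $t_i$ by $\delta$ there. For $\delta>0$ it is a homeomorphism, with inverse $P_k^{1/\delta}$. By (b) we have $q^k\circ P_k^\delta=q^k$.

A point $w'$ in the image of $P_k^0$ lies in at least two of the cones $C_i^k$. One of them has index $i<k$, and it is contained in $C_i^{k-1}$. Thus $q^{k-1}(w')=q_i(w')=q^k(w')$. This shows that
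\[
q^{k-1}\circ P_k^0=q^k .
\]
Now set $Q^\delta=P_2^\delta\circ P_3^\delta\circ\dots\circ P_N^\delta$. The last identity gives $q_1\circ Q^0=q^N$, which is \eqref{eq:press}. Finally, the image of $P_2^0$ lies in $\{\ell_1=\ell_2\}$.
\end{proof}

We apply the lemma twice, first to points and then to directions.

\begin{proposition}\label{pr:voronoi}
Let $A=\{a_1,\dots,a_N\}$ be a nonempty finite subset of $\bR^d$.

\smallskip
\noindent
{\rm (i)} There is a flat folding $F$ each of whose pieces lies in some Voronoi cell
\[
V_i=\{x:\ |x-a_i|=\dist(x,A)\},
\]
and on this piece $F(x)=O(x-a_i)$ with $O$ orthogonal.

\smallskip
\noindent
{\rm (ii)} If $A$ consists of unit vectors, there is a flat folding $F$ each of whose pieces lies in some cone
\[
U_i=\{x:\ \langle a_i,x\rangle=\max_j\,\langle a_j,x\rangle\},
\]
and on this piece $F(x)=Ox$ with $O$ orthogonal and $Oa_i=e_1$.
\end{proposition}

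\begin{proof}
For $N=1$ an isometry suffices in both cases, so let $N\ge2$.

(i) Take $W=\bR^d\times\bR$ with coordinates $(x,s)$, and put
\[
v_i=(a_i,1),\qquad \ell_i(x,s)=2\langle a_i,x\rangle-s|a_i|^2,\qquad q_i(x,s)=|x-sa_i|^2 .
\]
Condition (a) of Lemma~\ref{lm:press} holds since $\ell_i(v_i)-\ell_j(v_i)=|a_i-a_j|^2$. Condition (b) is obvious, and (c) follows from $q_i=|x|^2-s\ell_i$. Moreover, $\ell_i(x,1)$ is maximal exactly when $x\in V_i$.

The linear map
\[
\Lambda(x,s)=\bigl(x-sa_1,\ (\ell_1-\ell_2)(x,s)\bigr)
\]
is invertible, because its first component vanishes only on $\bR v_1$ and $(\ell_1-\ell_2)(v_1)>0$. By Lemma~\ref{lm:press}, we can write $\Lambda Q^0(x,1)=(F(x),0)$, where $F$ is continuous and piecewise affine, and
\[
|F(x)|^2=q_1(Q^0(x,1))=|x-a_i|^2\qquad\text{for }x\in V_i .
\]
Cover $\bR^d$ by finitely many $d$-dimensional convex polyhedra, each contained in some $V_i$, on which $F$ is affine. If $F$ agrees with the affine map $L$ on such a polyhedron, then the polynomial identity $|L(x)|^2=|x-a_i|^2$ holds on an open set, and hence everywhere. Thus $L(x)=O(x-a_i)$ with $O$ orthogonal.

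For $\delta>0$ the map $h_\delta(x,t)=\Lambda Q^\delta(x,1+t)$ is a homeomorphism of $\bR^d\times\bR$. As $\delta\to0$, we have $h_\delta(x,0)\to(F(x),0)$ uniformly on compact sets. So $F$ is a flat folding.

\smallskip
(ii) Take $W=\bR^d$, and put
\[
v_i=a_i,\qquad \ell_i(x)=\langle a_i,x\rangle,\qquad q_i(x)=|x|^2-\langle a_i,x\rangle^2 .
\]
Conditions (a)--(c) are immediate. Identify $a_1^\perp$ isometrically with $\bR^{d-1}$. As before,
\[
\Lambda(x)=\bigl(x-\langle a_1,x\rangle a_1,\ \langle a_1-a_2,x\rangle\bigr)
\]
is a linear isomorphism from $\bR^d$ to $\bR^{d-1}\times\bR$. Let $\varphi=\max_j\ell_j$. By Lemma~\ref{lm:press}, we have $\Lambda Q^0(x)=(G(x),0)$ with $|G(x)|^2=|x|^2-\varphi(x)^2$.

The piecewise linear map $F=(\varphi,G)$ therefore preserves the norm. On any $d$-dimensional cone inside $U_i$ where it is linear, it agrees with an orthogonal map $O$. There $\langle Ox,e_1\rangle=\langle a_i,x\rangle$, which gives $Oa_i=e_1$. The homeomorphisms $h_\delta(x,t)=(\varphi(x)+t,\ \Lambda Q^\delta(x))$ show that $F$ is a flat folding.
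\end{proof}

\begin{definition}
The maps in Proposition~\ref{pr:voronoi} are called the \emph{Voronoi folding} and the \emph{conical Voronoi folding} of $A$, respectively.
\end{definition}

\begin{remark}
The idea of deleting the generators one at a time comes from the orderly squashing of \cite{AD1}, where the generators are the facets of a convex polyhedron. Part (ii) is essentially their result for a polyhedron circumscribed about a sphere. Piecewise isometries satisfying $|F(x)|=\dist(x,A)$ occur in the proof of Zalgaller's theorem, see \cite[Ch.~1]{PY}. The point of part (i) is that such a map can be chosen without self-crossing.
\end{remark}

In part (i) we have $F^{-1}(0)=A$. So any finite set of holes can be made with a single punch, comp. the planar result of \cite{As}.

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Let $P\subset\bR^d$ be compact, let $\E$ be a finite family of affine subspaces of $\bR^d$, and let $\eps>0$. Then there is a flat folding $F$ such that $F(P)\subseteq[0,\eps]^d$ and
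\[
F(E\cap P)\subseteq\bR^{\dim E}\qquad\text{for every }E\in\E .
\]
In particular, for every finite polyhedral complex in $\bR^d$ there is a flat folding which, for all $k$ simultaneously, maps every $k$-dimensional face into $\bR^k$.
\end{theorem}

For the proof we need Voronoi diagrams in which each subspace of $\E$ meets only the cells of its own points. Such point sets are also used in the proof of Zalgaller's theorem \cite{Za, Kr, PY}. The device of protecting the smaller faces by empty neighborhoods is standard in mesh generation \cite{MMG, CCY}. We give a full proof of the version required here.

\begin{proposition}\label{pr:sites}
Let $M$ be either $\bR^n$ or, for $n\ge2$, the unit sphere in $\bR^n$. Let $\E$ be a finite family of proper affine subspaces of $\bR^n$, assumed to be linear and nonzero in the spherical case. Then, for every compact $C\subseteq M$, there is a nonempty finite set $A\subset M$ with the following property: if $E\in\E$ and $x\in E\cap C$, then every point of $A$ nearest to $x$ lies in $E$.
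\end{proposition}

\begin{proof}
All distances are measured in $\bR^n$. We may assume that $\E$ is nonempty and contains every intersection of its members that meets $M$. List its members $E_1,\dots,E_m$ in order of nondecreasing dimension. Given radii $r_1\ge r_2\ge\dots>0$, put $W_0=Y_0=M$ and
\begin{gather*}
Z_i=E_i\cap W_{i-1},\qquad W_i=\{z\in W_{i-1}:\ \dist(z,E_i)\ge r_i\},\\
Y_i=Z_1\cup\dots\cup Z_i\cup W_i .
\end{gather*}
The sets $Z_1,\dots,Z_i,W_i$ are closed and pairwise disjoint, and $Z_1\neq\emptyset$. We choose the radii one after another so that the following hold for every $E\in\E$.

\smallskip
\noindent
$(\alpha_i)$ If some point of $W_{i-1}$ is at distance at most $r_i$ from both $E_i$ and $E$, then $E_i\subseteq E$.

\noindent
$(\beta_i)$ If $x\in E\cap C$, then every point of $Y_i$ nearest to $x$ lies in $E$.

\smallskip
Condition $(\beta_0)$ is trivial. Suppose that $r_1,\dots,r_{i-1}$ have been chosen. We claim that both conditions hold for all sufficiently small $r_i$.

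For $(\alpha_i)$, let $E_i\not\subseteq E$. If $E_i$ and $E$ are disjoint, they are at a positive distance from each other. Otherwise $E_i\cap E$ is some $E_j$ with $j<i$, or it is $\{0\}$ in the spherical case. In both cases it is at a positive distance from $W_{i-1}$. Since
\[
\dist(z,E_i\cap E)\le c\,\max\bigl(\dist(z,E_i),\dist(z,E)\bigr)
\]
for a constant $c$ independent of $z$, condition $(\alpha_i)$ holds for small $r_i$.

\smallskip
Now write $r$ for $r_i$ and $Y_i(r)$ for $Y_i$, and assume that $(\beta_i)$ fails along a sequence $r\to0$. After passing to a subsequence, we have a fixed $E\in\E$, points $x_r\in E\cap C$, and points $z_r\notin E$ such that $z_r$ is a point of $Y_i(r)$ nearest to $x_r$. The $z_r$ are bounded because $Y_i(r)\supseteq Z_1$. So we may assume that $x_r\to x\in E\cap C$ and $z_r\to z$, and also that either all or none of the $x_r$ lie in $E_i$. We will find a point of $Y_i(r)$ closer to $x_r$ than $z_r$.

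We have $Y_i(r)\subseteq Y_{i-1}$, and each point of $Y_{i-1}$ belongs to $Y_i(r)$ for small $r$. Hence $z$ is a point of $Y_{i-1}$ nearest to $x$, and $z\in E$ by $(\beta_{i-1})$. If $z\in Z_j$ with $j<i$, then $z_r\in Z_j$ for small $r$, while $E_j\subseteq E$ by $(\alpha_j)$. This contradicts $z_r\notin E$. Thus $z\in W_{i-1}$, and $z_r\in W_{i-1}$ for small $r$.

Call $E_j$ \emph{active} if either $j<i$ and $\dist(z,E_j)=r_j$, or $j=i$ and $z\in E_i$. By the conditions $(\alpha_j)$, $j\le i$, the active subspaces lie in $E$ and form a chain increasing with $j$. An active $E_j$ with $j<i$ does not contain $x$, since otherwise $(\beta_{i-1})$ would give $z\in E_j$. Hence it does not contain $x_r$ for small $r$.

Let $B$ be the largest active subspace that does not contain $x_r$ for small $r$. If there is none, put $B=\emptyset$ when $M=\bR^n$, and $B=\{0\}$ when $M$ is the sphere. In all cases $B\subseteq E$, $x_r\in E\setminus B$, and $B$ contains every active $E_j$ with $j<i$.

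Let $S_r\subseteq M$ be the orbit of $z_r$ under the isometries of $\bR^n$ that fix $B$ pointwise. If $B=\emptyset$, then $S_r=\bR^n$. Otherwise $S_r$ is a round sphere of positive radius, and its dimension is at least one because $B\subsetneq E\subsetneq\bR^n$. Since $x_r\notin B$, the distance to $x_r$ has exactly one local minimum $z_r'$ on $S_r$, and
\[
z_r'\in\aff(B\cup\{x_r\})\subseteq E .
\]
In particular $z_r'\ne z_r$, so $|x_r-z_r'|<|x_r-z_r|$. It remains to show that $z_r'\in Y_i(r)$ for small $r$.

First, $z_r'\to z$. If $B=E_i$, this holds because $z\in E_i$, so that the radius of $S_r$ tends to $0$. Otherwise $x,z\notin B$, and $z_r'$ converges to the unique local minimum of the distance to $x$ on the orbit $S$ of $z$. The distances to the active $E_j$ with $j<i$ are constant on $S$, and the other inequalities defining $W_{i-1}$ are strict at $z$. So all points of $S$ near $z$ lie in $W_{i-1}\subseteq Y_{i-1}$. Therefore $z$ itself is this local minimum.

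It follows that $z_r'\in W_{i-1}$ for small $r$. Indeed, $z_r'$ has the same distances as $z_r$ to the active $E_j$ with $j<i$, and the other inequalities hold near $z$. There are now three cases. If $E_i$ is not active, then $\dist(z_r',E_i)>r$ for small $r$. If $B=E_i$, then $\dist(z_r',E_i)=\dist(z_r,E_i)\ge r$. If $E_i$ is active and $B\ne E_i$, then $E_i$ contains $B$ and $x_r$, so $z_r'\in Z_i$. In each case $z_r'\in Y_i(r)$. This contradiction proves $(\beta_i)$.

\smallskip
Finally, we pass to a finite set. Put $Z=Z_1\cup\dots\cup Z_m$ and let $E\in\E$. By $(\alpha_j)$, each $Z_j$ either lies in $E$ or is disjoint from it, so $Z\setminus E$ is closed. Since $W_m$ does not meet $E$, condition $(\beta_m)$ gives $\dist(x,Z\cap E)<\dist(x,Z\setminus E)$ for $x\in E\cap C$. By compactness, there is $\eta>0$ such that
\[
\dist(x,Z\cap E)+\eta\le\dist(x,Z\setminus E)\qquad\text{for all }E\in\E,\ x\in E\cap C .
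\]
(The distance to the empty set is infinite.) The points of $Z$ that are nearest to some point of $C$ form a bounded set. Choose a nonempty finite $A\subseteq Z$ such that, for each $j$, every point of this set lying in $Z_j$ is at distance less than $\eta$ from $A\cap Z_j$. Then $\dist(x,A\cap E)<\dist(x,A\setminus E)$ for all $x\in E\cap C$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first prove the following statement about linear subspaces by induction on $n$.

\smallskip
\noindent
$(*)$ \emph{For every finite family of linear subspaces of $\bR^n$, there is a flat folding of $\bR^n$ which fixes $0$ and maps each member $E$ into $\bR^{\dim E}$.}

\smallskip
We may ignore the members $\{0\}$ and $\bR^n$, so the case $n=1$ is trivial. For $n\ge2$, apply Proposition~\ref{pr:sites} with $C=M$ the unit sphere, and let $F_1$ be the conical Voronoi folding of the resulting set $A$.

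Take a member $E$, a nonzero $x\in E$, and a piece of $F_1$ containing $x$. This piece lies in some $U_i$. Then $a_i$ is a point of $A$ nearest to $x/|x|$, and hence $a_i\in E$. If $O$ is the orthogonal map of the piece, then $F_1(x)\in OE$, and $OE$ contains $Oa_i=e_1$. So $OE=\bR\times E'$, where $E'$ is a linear subspace of $\bR^{n-1}$ of dimension $\dim E-1$.

Only finitely many subspaces $E'$ arise in this way. Let $F_2$ be the flat folding of $\bR^{n-1}$ which the induction hypothesis provides for them. By Lemma~\ref{lm:basic}, the map $(\mathrm{id}\times F_2)\circ F_1$ is a flat folding, and it satisfies $(*)$.

\smallskip
Now let $\E$ and $P$ be as in the theorem. We may assume that $\bR^d\notin\E$. Apply Proposition~\ref{pr:sites} with $M=\bR^d$ and $C=P$, and let $F_0$ be the Voronoi folding of the resulting set $A$. If $x\in E\cap P$ lies in a piece contained in $V_i$, then $a_i\in E$. Hence $F_0(x)$ lies in $O(E-a_i)$, which is a linear subspace of dimension $\dim E$. There are finitely many such subspaces. Composing $F_0$ with the folding which $(*)$ provides for them, we get a flat folding $F'$ with $F'(E\cap P)\subseteq\bR^{\dim E}$ for all $E\in\E$.

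It remains to make the image small. Choose $R$ with $F'(P)\subseteq[-R,R]^d$, and a piecewise isometry $s$ of $\bR$ with $s(t)=\dist(t,2\eps\mathbb Z)$ for $|t|\le R$. Apply $s$ to every coordinate of $F'$. By Lemma~\ref{lm:basic} the result $F$ is a flat folding. We have $F(P)\subseteq[0,\eps]^d$, and the inclusions into $\bR^{\dim E}$ persist because $s(0)=0$.

For the last claim, take for $P$ the union of the faces of the complex and for $\E$ the family of their affine hulls.
\end{proof}

Restricting the folding and the homeomorphisms to the complex itself, we obtain the following.

\begin{corollary}\label{cor:flat}
Every finite $k$-dimensional polyhedral complex in $\bR^d$ has a map to $\bR^k$ which is isometric on each face of some finite subdivision and is a uniform limit of embeddings into $\bR^{d+1}$.
\end{corollary}

\section{Piecewise isometries and one straight cut}\label{sec:cut}

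Cutting the folded paper of Theorem~\ref{th:main} along $\bR^{d-1}$ cuts every face of positive codimension, but it makes other cuts as well. We now show that there is no metric obstruction to avoiding them. We write $f_d$ for the last coordinate of a map $f$ to $\bR^d$.

\begin{theorem}\label{th:cut}
Let $P\subset\bR^d$ be a $d$-dimensional convex polytope, and let $K\subset P$ be a finite union of convex polytopes of dimension at most $d-1$. Then there is a piecewise isometry $f:P\to\bR^d$ such that $f_d\ge0$ and $f_d^{-1}(0)=K$.
\end{theorem}

We will lift the unwanted parts off the hyperplane one at a time. The tool is the inductive step in the proof of Brehm's theorem \cite{Br}, see also \cite[Ch.~2]{PY}. We recall its short proof.

\begin{LEM}\label{lm:brehm}
Let $f$ be a piecewise isometry of a convex polytope $P'$, let $a\in P'$ and $b\in\bR^d$. Assume that
\[
\Omega=\{x\in P':\ |f(x)-b|>|x-a|\}
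\]
is nonempty and that its closure lies in the interior of $P'$. Then there is a piecewise isometry $f'$ of $P'$ which equals $f$ outside $\Omega$, and each of whose values on $\Omega$ has the form $b+s(f(y)-b)$ with $y\in P'$ and $0\le s<1$.
\end{LEM}

\begin{proof}
If $x\in\Omega$ and $y\in[a,x]$, then $|f(y)-b|\ge|f(x)-b|-|x-y|>|y-a|$. So $\Omega$ contains $a$ and is star-shaped about it.

Let $\Delta$ be a piece meeting $\Omega$, and let $L$ be its isometry. Then $L^{-1}(b)\neq a$. The set $\Delta\cap\partial\Omega$ is the intersection of $\Delta$ with the perpendicular bisector of $a$ and $L^{-1}(b)$, a hyperplane which misses $a$. These polytopes cover $\partial\Omega$, so $\partial\Omega$ contains no segment of a ray from $a$. As $\Omega$ is star-shaped, each such ray meets $\partial\Omega$ exactly once.

For $y\in\partial\Omega$ and $0\le s\le1$, put $f'(a+s(y-a))=b+s(f(y)-b)$, and put $f'=f$ outside $\Omega$. This map is continuous. On the pyramid with apex $a$ and base $\Delta\cap\partial\Omega$, it is the reflection in the above bisector followed by $L$. Finally, the part of any piece of $f$ lying outside $\Omega$ is a convex polytope.
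\end{proof}

We also need to know that the folding of Theorem~\ref{th:main} bends every segment which passes from one face to another.

\begin{lemma}\label{lm:segment}
Let $\T$ be a triangulation of a convex polytope $P'$. Let $F$ be a piecewise isometry of $\bR^d$ which has nonnegative coordinates on $P'$ and maps each $k$-simplex of $\T$ into $\bR^k$, for all $k$. If $F$ is isometric on a segment $I\subset P'$, then the relative interior of $I$ lies in the relative interior of one simplex of $\T$.
\end{lemma}

\begin{proof}
Let $u$ be a unit vector along $I$, and let $u'$ be the corresponding unit vector along $F(I)$. Take an interior point $y$ of $I$. It lies in the relative interior of some $k$-simplex $\tau$, whose tangent space we denote by $T$. The last $d-k$ coordinates of $F$ are nonnegative and affine on $I$, and they vanish at $y$. Hence $u'\in\bR^k$.

For small $w$ we have $F(y+w)=F(y)+\Phi(w)$, where $\Phi$ is a piecewise isometry given by orthogonal maps on finitely many $d$-dimensional cones. Since $\Phi(\pm u)=\pm u'$, we have $|\Phi(w)\mp u'|\le|w\mp u|$. Together with $|\Phi(w)|=|w|$, this gives $\langle\Phi(w),u'\rangle=\langle w,u\rangle$ for all $w$. So each of the orthogonal maps $O$ of $\Phi$ satisfies $Ou=u'$.

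One of the cones contains a nonempty relatively open subset of $T$. Its map $O$ sends $T$ into $\bR^k$, and hence onto $\bR^k$. Therefore $u=O^{-1}u'\in T$. Thus the points of $I$ near $y$ also lie in the relative interior of $\tau$, and the claim follows by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cut}]
Let $P'$ be a convex polytope whose interior contains all points at distance at most $3\sqrt d$ from $P$. Choose a triangulation $\T$ of $P'$ in which $P$ and $K$ are subcomplexes. After a barycentric subdivision, every simplex with all its vertices in $K$ lies in $K$. Let $\psi$ be the function which is affine on the simplices of $\T$, equals $0$ at the vertices in $K$, and equals $1$ at the other vertices. Then $\psi\ge0$ and $\psi^{-1}(0)=K$.

By Theorem~\ref{th:main}, there is a flat folding $F$ with $F(P')\subseteq[0,1]^d$ which maps each $k$-simplex of $\T$ into $\bR^k$. Let $\T'$ be a subdivision of $\T$ on whose simplices $F$ is isometric. Since $F_d\ge0$ on $P'$, the set
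\[
K^+=\{x\in P:\ F_d(x)=0\}
\]
is a subcomplex of $\T'$. It contains $K$.

Let $\sigma$ be a maximal simplex of $K^+$ which is not contained in $K$. We claim that there are points $a\in\sigma$ and $b\in[-1,2]^d$ with $b_d>0$ such that the function $D(x)=|F(x)-b|^2-|x-a|^2$ satisfies
\begin{equation}\label{eq:lift}
D\le0\ \text{ on }K,\qquad D>0\ \text{ on }\sigma\setminus K .
\end{equation}

Take $a$ in the relative interior of $\sigma$, so that $\psi(a)>0$. Let $\tau\supseteq\sigma$ be the simplex of $\T$ whose relative interior contains $a$. Let $L:\aff\sigma\to\bR^{d-1}$ be the isometric affine map which agrees with $F$ on $\sigma$. On $\tau\cap\aff\sigma$ we have $\psi(x)=\psi(a)+\langle g,x-a\rangle$ for a vector $g$ parallel to $\sigma$. For small $c>0$, put
\[
b=L(a-cg)+\sqrt{2c\,\psi(a)-c^2|g|^2}\;e_d .
\]
Then $b_d>0$, and $b\to F(a)$ as $c\to0$. Expanding the square gives
\begin{equation}\label{eq:psi}
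|L(x)-b|^2-|x-a|^2=2c\,\psi(x)\qquad\text{for }x\in\tau\cap\aff\sigma .
\end{equation}
This proves the second inequality in \eqref{eq:lift}.

The function $D$ is affine on each simplex of $\T'$, because its quadratic terms cancel. So it suffices to check the first inequality at the finitely many vertices $p$ of $\T'$ lying in $K$. If $|F(p)-F(a)|<|p-a|$, then $D(p)<0$ for small $c$. Otherwise $F$ is isometric on $[a,p]$, and this segment lies in $K^+$. As $\sigma$ is maximal, an initial part of the segment lies in the relative interior of $\sigma$. Hence $p\in\aff\sigma$ and $F(p)=L(p)$, and Lemma~\ref{lm:segment} gives $p\in\tau$. By \eqref{eq:psi}, we get $D(p)=2c\,\psi(p)=0$. The claim is proved.

\smallskip
Starting from $f=F|_{P'}$, we now treat the simplices $\sigma$ one after another. We maintain three properties: the image of $f$ lies in the convex set $[-1,2]^d\cap\{x_d\ge0\}$; $f=F$ on $K$; and $f(x)=F(x)$ whenever $f_d(x)=0$.

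Given $\sigma$, take $a$ and $b$ as in the claim, and form the set $\Omega$ of Lemma~\ref{lm:brehm} for the current $f$. It lies within distance $3\sqrt d$ of $a$, so its closure is interior to $P'$. By \eqref{eq:lift}, it is disjoint from $K$ and contains every zero of $f_d$ in $\sigma\setminus K$. If $\Omega$ is nonempty, replace $f$ by the map $f'$ of Lemma~\ref{lm:brehm}. Then $f'=f$ outside $\Omega$, and $f'_d>0$ on $\Omega$ because $b_d>0$. So the three properties persist, no new zeros appear, and no zeros remain in $\sigma\setminus K$.

Every point of $K^+\setminus K$ lies in one of the simplices $\sigma$. After the last step, the zero set of $f_d$ in $P$ is therefore exactly $K$.
\end{proof}

\section{Outlook}\label{sec:final}

\noindent
{\bf 1.} The lifting in \S\,\ref{sec:cut} may pull a crease through other creases nested inside it. For this reason Theorems~\ref{th:main} and~\ref{th:cut} together fall short of the full analog of the planar fold-and-cut theorem.

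\begin{problem}
For $d\ge3$, can the map in Theorem~\ref{th:cut} be chosen to be the restriction of a flat folding?
\end{problem}

\smallskip
\noindent
{\bf 2.} In Corollary~\ref{cor:flat} the layers of a complex lying in $\bR^d$ are separated in $\bR^{d+1}$. For surfaces in $\bR^3$, flattenings within $\bR^3$ are studied in \cite{BH2, AD2}.

\begin{problem}
For $d\ge4$, does every polyhedral hypersurface in $\bR^d$ have a piecewise isometric map to $\bR^{d-1}$ which is a uniform limit of embeddings into $\bR^d$?
\end{problem}

\smallskip
\noindent
{\bf 3.} The radii in Proposition~\ref{pr:sites} are found by a compactness argument, so our proof gives no bound on the number of pieces.

\begin{problem}
Can the number of pieces needed to align a complex be bounded in terms of $d$ and the number of its faces alone?
\end{problem}

\begin{thebibliography}{30}

\bibitem{AD1} Z.~Abel, E.~D.~Demaine, M.~L.~Demaine, J.~Itoh, A.~Lubiw, C.~Nara, J.~O'Rourke, Continuously flattening polyhedra using straight skeletons, Proc. 30th Annual Symposium on Computational Geometry (2014), 396--405.

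\bibitem{AD2} Z.~Abel, E.~D.~Demaine, M.~L.~Demaine, J.~S.~Ku, J.~Lynch, J.~Itoh, C.~Nara, Continuous flattening of all polyhedral manifolds using countably infinite creases, Comput. Geom. 98 (2021), arXiv:2105.10774.

\bibitem{As} Y.~Asao, E.~D.~Demaine, M.~L.~Demaine, H.~Hosaka, A.~Kawamura, T.~Tachi, K.~Takahashi, Folding and punching paper, J. Inf. Process. 25 (2017), 590--600.

\bibitem{BDEH} M.~Bern, E.~D.~Demaine, D.~Eppstein, B.~Hayes, A disk-packing algorithm for an origami magic trick, Origami$^3$, A K Peters, 2002, 17--28.

\bibitem{BH1} M.~Bern, B.~Hayes, The complexity of flat origami, Proc. 7th ACM-SIAM Symposium on Discrete Algorithms (1996), 175--183.

\bibitem{BH2} M.~Bern, B.~Hayes, Origami embedding of piecewise-linear two-manifolds, Algorithmica 59 (2011), 3--15.

\bibitem{Br} U.~Brehm, Extensions of distance reducing mappings to piecewise congruent mappings on $\bR^m$, J. Geom. 16 (1981), 187--193.

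\bibitem{CCY} D.~Cohen-Steiner, \'E.~Colin de Verdi\`ere, M.~Yvinec, Conforming Delaunay triangulations in 3D, Comput. Geom. 28 (2004), 217--233.

\bibitem{DDL} E.~D.~Demaine, M.~L.~Demaine, A.~Lubiw, Folding and one straight cut suffice, Proc. 10th ACM-SIAM Symposium on Discrete Algorithms (1999), 891--892.

\bibitem{DO1} E.~D.~Demaine, J.~O'Rourke, A survey of folding and unfolding in computational geometry, Combinatorial and Computational Geometry, MSRI Publ. 52, Cambridge Univ. Press, 2005, 167--211.

\bibitem{DO2} E.~D.~Demaine, J.~O'Rourke, Geometric Folding Algorithms: Linkages, Origami, Polyhedra, Cambridge Univ. Press, 2007.

\bibitem{Ep} D.~Eppstein, Realization and connectivity of the graphs of origami flat foldings, J. Comput. Geom. 10 (2019), 257--280.

\bibitem{Kr} S.~Krat, Approximation problems in length geometry, Ph.D. thesis, Pennsylvania State University, 2005.

\bibitem{MMG} M.~Murphy, D.~M.~Mount, C.~W.~Gable, A point-placement strategy for conforming Delaunay tetrahedralization, Internat. J. Comput. Geom. Appl. 11 (2001), 669--682.

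\bibitem{PY} A.~Petrunin, A.~Yashinski, Lectures on piecewise distance-preserving maps, arXiv:1405.6606.

\bibitem{Za} V.~A.~Zalgaller, Isometric immersions of polyhedra (in Russian), Dokl. Akad. Nauk SSSR 123 (1958), 599--601.

\end{thebibliography}
\end{document}
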